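# Closed formula for $\mu^-e^-\to e^-e^-$ in muonic atoms by contact interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The charged lepton flavor violating (CLFV) decay $\mu^-e^-\to e^-e^-$ of a muonic atom is studied for general four Fermi contact interactions. We sum the Coulomb partial waves of both emitted electrons analytically. The rate reduces to four radial integrals of the bound state wave functions, with the nuclear potential kept to all orders in $Z\alpha$. The only expansion is in gradients over the energy release, and it is carried through third order. For $^{208}$Pb the formula gives enhancement factors of 6.97 and 6.27 for the two classes of operators, compared with 6.96 and 6.3 from the published partial wave calculation. It also determines the interference among the six operators and the contribution of $P_{1/2}$ electrons. For arbitrary couplings, the upper limit on the branching ratio in $^{208}$Pb is $8.4\times10^{-18}$, twice the published single-operator value. We also find that no combination of couplings makes the rate vanish.

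## I. Introduction

Rare muon decays are among the most sensitive probes of physics beyond the Standard Model [1]. Four-lepton CLFV interactions are constrained by the limit $Br(\mu^+\to e^+e^+e^-)<1.0\times10^{-12}$ [2]. Koike *et al.* [3] pointed out that the same interactions induce $\mu^-e^-\to e^-e^-$ in a muonic atom. With plane waves and nonrelativistic bound states, they found a rate proportional to $(Z-1)^3$. A search has been considered for COMET [4].

Uesaka *et al.* [5] solved the Dirac equation for a finite nucleus and summed the partial waves of the two electrons numerically. They found that the $1S$ rate in $^{208}$Pb is seven times the estimate of Ref. [3]. The method was later extended to the photonic interaction [6] and to polarized muons [7]. To our knowledge, Ref. [5] is still the most accurate calculation of the contact rate, and recent work relies on it [8].

That calculation leaves several points open. The dependence on $Z$ is known only numerically, and only $S$ electrons are included. Rates are reported for one operator at a time, and the limit on the branching ratio assumes a single scalar operator. Since the operators interfere in this process [3], that limit does not bound the general contact interaction.

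In this work we settle these points with an analytic formula. The emitted pair is energetic, so its total production rate depends only on the propagation of electrons over short distances. This is the idea of the heavy quark expansion, including its treatment of spectator effects [9]. It has also been applied to muonium decay [10], and it underlies Überall's result for ordinary bound muon decay [11]. The leading term resembles the effective momentum approximation of lepton–nucleus scattering [12]. The short-distance expansion of a fermion propagator in a background field is well known [13], and we rederive the terms we need. The new results are the rate formula for the Coulomb-distorted electron pair and its consequences.

The formula is derived in Section II. In Section III it is compared with Ref. [5] and applied to the branching ratio. Section IV contains the conclusion.

## II. Formulation

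### A. Dependence on the couplings

The contact interaction is [1,5]

$$
\begin{aligned}
\mathcal L=-2\sqrt2G_F\big[&g_1(\bar e_L\mu_R)(\bar e_Le_R)+g_2(\bar e_R\mu_L)(\bar e_Re_L)\\
&+g_3(\bar e_R\gamma_\nu\mu_R)(\bar e_R\gamma^\nu e_R)+g_4(\bar e_L\gamma_\nu\mu_L)(\bar e_L\gamma^\nu e_L)\\
&+g_5(\bar e_R\gamma_\nu\mu_R)(\bar e_L\gamma^\nu e_L)+g_6(\bar e_L\gamma_\nu\mu_L)(\bar e_R\gamma^\nu e_R)\big]+\text{h.c.}
\end{aligned}\tag{1}
$$

As in Ref. [5], the leptons move independently in a static spherical potential, and radiative corrections are omitted. The muon occupies the $1S$ orbital $\phi$ with energy $E_\mu$. The electron occupies an orbital $\psi$ with energy $E_e$. The emitted electrons have potential energy $V(r)$ and total energy $E=E_\mu+E_e$.

We neglect the mass of the emitted electrons, which drops terms of relative order $m_e/m_\mu$. The mass is kept in $\psi$. The final chirality channels $LL$, $RR$ and $LR$ then add incoherently.

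We use two-component spinors with $\epsilon=i\sigma_2$, and the Fierz identities $\bar\sigma^\nu_{ab}\bar\sigma_{\nu,cd}=2\epsilon_{ac}\epsilon_{bd}$ and $\sigma^\nu_{ab}\bar\sigma_{\nu,cd}=2\delta_{ad}\delta_{bc}$. Up to a sign in each channel, the operator that creates the pair is

$$
H=\int d^3r\left[\Phi_L\,e^\dagger_{L1}e^\dagger_{L2}+\Phi_R\,e^\dagger_{R1}e^\dagger_{R2}+(W\epsilon)_{ab}\,e^\dagger_{Ra}e^\dagger_{Lb}\right],\tag{2}
$$

with the sources

$$
\begin{aligned}
\Phi_L&=2\sqrt2G_F\,(g_1\,\phi_R^T\epsilon\psi_R+4g_4\,\phi_L^T\epsilon\psi_L),\\
\Phi_R&=2\sqrt2G_F\,(g_2\,\phi_L^T\epsilon\psi_L+4g_3\,\phi_R^T\epsilon\psi_R),\\
W\epsilon&=4\sqrt2G_F\,(g_6\,\phi_L\psi_R^T-g_5\,\psi_L\phi_R^T).
\end{aligned}\tag{3}
$$

Let $S_{R,L}(t;\mathbf r,\mathbf r')$ be the kernel of $\theta(h)e^{-ith}$ for $h=\pm\boldsymbol\sigma\cdot\mathbf p+V$. It contains all Coulomb partial waves. The golden rule and Wick's theorem give

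$$
\Gamma_{LL}=\int dt\,e^{iEt}\!\int d^3r\,d^3r'\;\Phi_L^*(\mathbf r)\,\det S_L\;\Phi_L(\mathbf r'),\tag{4}
$$

$$
\Gamma_{LR}=\int dt\,e^{iEt}\!\int d^3r\,d^3r'\;\mathrm{tr}\big[W^\dagger(\mathbf r)\,S_R\,W(\mathbf r')\,\bar S_L\big].\tag{5}
$$

The rate $\Gamma_{RR}$ is analogous to $\Gamma_{LL}$. A bar on a matrix means $\bar S=\epsilon S^T\epsilon^{-1}$, which reverses the sign of $\boldsymbol\sigma$.

Parity fixes the dependence on the couplings without further approximation. The functions $\phi_R^T\epsilon\psi_R\pm\phi_L^T\epsilon\psi_L$ have opposite parity. The kernel $\det S_L$ is rotation invariant, so it depends only on $r$, $r'$ and $\mathbf r\cdot\mathbf r'$. It therefore does not mix the two functions, and it equals $\det S_R$. In the $LR$ channel, the sum and the difference of the $g_5$ and $g_6$ operators have opposite parity and do not interfere. Hence

$$
\Gamma=\frac{G_F^2m_\mu^2\lambda^3}{8\pi^2}\,\big[R_1X_1+R_2X_2+4R_3X_3+4R_4X_4\big],\qquad\lambda=(Z-1)\alpha m_e,\tag{6}
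$$

where the coefficients $R_i$ are nonnegative and

$$
X_{1,2}=|g_1\pm4g_4|^2+|g_2\pm4g_3|^2,\qquad X_{3,4}=|g_5\mp g_6|^2 .
$$

The rate $\Gamma_0$ of Ref. [3] corresponds to $(R_1,R_2,R_3,R_4)=(1,0,1,0)$. The single-operator ratios $\Gamma/\Gamma_0$ of Ref. [5] are $R_1+R_2$ for $g_1,\dots,g_4$ and $R_3+R_4$ for $g_5,g_6$.

### B. Short-distance expansion

We expand Eqs. (4) and (5) for large $E$, holding $V$ and the sources fixed. We take $V$ smooth with bounded derivatives, and the sources smooth and rapidly decreasing. As usual in such expansions, the rate is averaged over an interval of $E$ whose width is fixed but arbitrary. This amounts to a smooth cutoff in $t$ that equals one near $t=0$.

Write $x=(t,\mathbf x)$ with $\mathbf x=\mathbf r-\mathbf r'$, and define $s=(t-i0)^2-\mathbf x^2$ and $D_t=\partial_t+iV(\mathbf r)$. We use one published result: in a smooth static potential, the positive-frequency two-point function of a Dirac field has the Hadamard form [14]. That is, up to a smooth function,

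$$
S_R=-\frac1{4\pi^2}\,(iD_t-i\boldsymbol\sigma\cdot\nabla)\;U\Big[\frac1s+(u_1+u_2s+\cdots)\ln(-s)\Big].\tag{7}
$$

Here $U=\exp\big[-it\int_0^1du\,V(\mathbf r'+u\mathbf x)\big]$, and the $u_n$ are smooth. Excluding low-energy final states, for example occupied ones, changes only the smooth remainder.

The Weyl equation determines the $u_n$. With $K=D_t^2-\nabla^2+i\boldsymbol\sigma\cdot\nabla V$, it gives

$$
4(1+x\cdot\partial)u_1=-U^{-1}KU,\qquad4(2+x\cdot\partial)u_2=-U^{-1}K(Uu_1).\tag{8}
$$

Let $\mathbf a=\nabla V$, evaluated at $\mathbf r'$. Then

$$
U^{-1}KU=i\boldsymbol\sigma\cdot\mathbf a+i(\mathbf x\cdot\nabla)\boldsymbol\sigma\cdot\mathbf a+\tfrac i3t\nabla^2V+\tfrac14\big[t^2a^2-(\mathbf a\cdot\mathbf x)^2\big]+\cdots,
$$

where third derivatives of $V$ and terms cubic in $x$ are omitted. To the same accuracy,

$$
u_1=-\tfrac i4\boldsymbol\sigma\cdot\mathbf a-\tfrac i8(\mathbf x\cdot\nabla)\boldsymbol\sigma\cdot\mathbf a-\tfrac i{24}t\nabla^2V-\tfrac1{48}\big[t^2a^2-(\mathbf a\cdot\mathbf x)^2\big],\qquad u_2|_{x=0}=-\frac{a^2}{48}.\tag{9}
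$$

We insert Eq. (9) into Eq. (7) and use

$$
(iD_t-i\boldsymbol\sigma\cdot\nabla)U=-\tfrac12U\,(\mathbf a\cdot\mathbf x+t\,\boldsymbol\sigma\cdot\mathbf a)+O(x^2).
$$

The left-handed function follows by parity. With $V$ and its derivatives now taken at the midpoint $(\mathbf r+\mathbf r')/2$, the result is

$$
S_{R,L}=e^{-itV}\left[\frac{i(t\pm\boldsymbol\sigma\cdot\mathbf x)}{2\pi^2s^2}+\frac{i\boldsymbol\sigma\cdot(\mathbf a\times\mathbf x)}{8\pi^2s}+\frac{\nabla^2V}{48\pi^2}\ln(-s)+\cdots\right].\tag{10}
$$

The omitted terms are rational functions of degree at least zero in $x$, and $\ln(-s)$ times polynomials of degree at least one.

After integration over $\mathbf r$ and $\mathbf r'$, the integrands of Eqs. (4) and (5) are smooth for $t\ne0$. Indeed, their singularities are powers and logarithms of $t-i0\mp|\mathbf x|$, which the integral over $|\mathbf x|$ removes. The large-$E$ expansion is therefore fixed by the singularity at $x=0$, and it is obtained by transforming products of Eq. (10) term by term.

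The phases combine into $e^{iwt}$, where

$$
w(r)=E-2V(r)
$$

is the local kinetic energy of the pair. The transform is taken at $P=(w,\mathbf P)$ and integrated against the Wigner function of the source. That function decreases rapidly in $\mathbf P$, so only timelike $P$ contributes at any power of $1/E$. In the forward cone,

$$
\int d^4x\,e^{iP\cdot x}(-s)^{-k}=\frac{2\pi^3\,4^{2-k}\,(P^2)^{k-2}}{\Gamma(k)\Gamma(k-1)}.\tag{11}
$$

Differentiating with respect to $P$ and $k$ gives the transforms

$$
\frac1{s^3}\to-\frac{\pi^3}4P^2,\qquad\frac{x^\mu x^\nu}{s^3}\to\frac{\pi^3}2g^{\mu\nu},\qquad\frac{x^\mu\ln(-s)}{s^2}\to\frac{4\pi^3iP^\mu}{P^2}.\tag{12}
$$

Equation (11) also explains why so few terms are needed. In the forward cone, a rational term of degree $d$ transforms into a polynomial of degree $-d-4$. It therefore vanishes if $d>-4$. Consequently, **none of the omitted rational terms in Eq. (10), including the smooth remainder, contributes at any order.** The omitted logarithmic terms first contribute at order $w^{-2}$, four orders below the leading term.

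For the $LL$ channel, the second term of Eq. (10) drops out because $\mathbf x\cdot(\mathbf a\times\mathbf x)=0$. Thus

$$
e^{2itV}\det S=-\frac1{4\pi^4s^3}+\frac{it\,\nabla^2V\ln(-s)}{48\pi^4s^2}+\cdots,
$$

and Eq. (12) gives

$$
\Gamma_{LL}=\frac1{16\pi}\int d^3r\left[\Big(w^2-\frac{4\nabla^2V}{3w}\Big)|\Phi_L|^2-|\nabla\Phi_L|^2+O(w^{-2})\right].\tag{13}
$$

For the $LR$ channel, write $W=W_0+\boldsymbol\sigma\cdot\mathbf W$. There are three contributions, which we list in units of $1/(12\pi)$.

(i) The product of the leading terms is the free two-body phase space, for which

$$
\int d\Phi_2\,p_1^\mu p_2^\nu=\frac{P^2g^{\mu\nu}+2P^\mu P^\nu}{96\pi}.
$$

It gives $|w\mathbf W+\mathbf PW_0|^2-|\mathbf P\times\mathbf W|^2$. Since $w$ is evaluated at the midpoint, $w\mathbf P$ acts as the operator $\frac12\{w,-i\nabla\}=-iw\nabla+i\mathbf a$. This contribution is therefore

$$
|w\mathbf W-i\nabla W_0|^2-|\nabla\times\mathbf W|^2+2\,\mathrm{Im}(W_0^*\,\mathbf a\cdot\mathbf W).
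$$

(ii) The second term of Eq. (10) gives

$$
-\frac{\mathrm{tr}[W^\dagger(YWN-NWY)]}{16\pi^4s^3},\qquad N=t+\boldsymbol\sigma\cdot\mathbf x,\quad Y=\boldsymbol\sigma\cdot(\mathbf a\times\mathbf x).
$$

We use Eq. (12) and the identity $\epsilon_{jkl}a_k\sigma_jW\sigma_l=2i(\mathbf a\cdot\mathbf W-W_0\,\boldsymbol\sigma\cdot\mathbf a)$. The contribution is $-6\,\mathrm{Im}(W_0^*\,\mathbf a\cdot\mathbf W)$.

(iii) The logarithm gives

$$
\frac{i\nabla^2V\ln(-s)}{96\pi^4s^2}\,\mathrm{tr}\big[W^\dagger\{N,W\}\big].
$$

Its transform is $-2(\nabla^2V/w)(|W_0|^2+|\mathbf W|^2)+O(w^{-2})$.

The sum is

$$
\begin{aligned}
\Gamma_{LR}=\frac1{12\pi}\int d^3r\Big[&|w\mathbf W-i\nabla W_0|^2-|\nabla\times\mathbf W|^2-4\,\mathrm{Im}(W_0^*\,\nabla V\cdot\mathbf W)\\
&-\frac{2\nabla^2V}{w}\big(|W_0|^2+|\mathbf W|^2\big)+O(w^{-2})\Big].
\end{aligned}\tag{14}
$$

Current conservation provides a check, because a source $W_0=w\chi$, $\mathbf W=i\nabla\chi$ cannot create a pair. For this source, the first line of Eq. (14) integrates by parts to $2w\nabla^2V|\chi|^2$. The $W_0$ term of the second line cancels it.

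To gauge the truncation error, we also compute the next term of Eq. (13). By Eqs. (7) and (9), the coefficient of $\ln(-s)$ in $S_R$ contains

$$
-\frac{i}{96\pi^2}\big[ta^2-a^2\,\boldsymbol\sigma\cdot\mathbf x+2(\mathbf a\cdot\mathbf x)\,\boldsymbol\sigma\cdot\mathbf a\big].
$$

Time reversal gives $\bar S(t;\mathbf r,\mathbf r')=S(t;\mathbf r',\mathbf r)$. The only other term of degree one that it allows is $\boldsymbol\sigma\cdot(\mathbf x\times\nabla\nabla^2V)$, which drops out of the determinant. Transforming as before, the $O(w^{-2})$ term in the bracket of Eq. (13) is

$$
-\frac{4(\nabla V)^2}{3w^2}\,|\Phi_L|^2.\tag{15}
$$

### C. Decay rate

For $\kappa=-1$ orbitals,

$$
\phi_{R,L}=\frac{(g_\mu\mp if_\mu\,\boldsymbol\sigma\cdot\hat r)\chi_\mu}{\sqrt{8\pi}},
$$

and similarly for $\psi$. The radial functions are normalized by $\int r^2dr\,(g^2+f^2)=1$. For a lepton $\ell$ in the potential $V_\ell$ they satisfy

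$$
g'=(E_\ell-V_\ell+m_\ell)f,\qquad f'+\frac{2f}r=-(E_\ell-V_\ell-m_\ell)g.\tag{16}
$$

We define

$$
A=g_\mu g_e+f_\mu f_e,\quad B=f_\mu g_e-g_\mu f_e,\quad C=g_\mu g_e-f_\mu f_e,\quad D=f_\mu g_e+g_\mu f_e.
$$

The scalar source is then

$$
\Phi_L=\frac{2\sqrt2G_F}{8\pi}\,\chi_\mu^T\epsilon\big[(g_1+4g_4)A+i(g_1-4g_4)B\,\boldsymbol\sigma\cdot\hat r\big]\chi_e .
$$

The source $W$ is linear in $Q=\chi_\mu\chi_e^T\epsilon^{-1}$. Summing over the electron spin and averaging over the muon spin is equivalent to taking one quarter of the sum over $Q=1,\sigma_1,\sigma_2,\sigma_3$. In units of $4\sqrt2G_F/8\pi$,

$$
\begin{aligned}
Q=1:\quad&W=(g_5+g_6)(C+iD\,\boldsymbol\sigma\cdot\hat r),\\
Q=\sigma_k:\quad&W=(g_6-g_5)\big[iD\hat r_k+A\sigma_k-(A-C)\hat r_k\,\boldsymbol\sigma\cdot\hat r\big]-(g_5+g_6)B\,\boldsymbol\sigma\cdot(\hat r\times\mathbf e_k).
\end{aligned}
$$

We substitute these sources into Eqs. (13) and (14) and integrate over angles. A filled $S$ shell contributes $R_i=I_i/(4\lambda^3m_\mu^2)$, where

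$$
\begin{aligned}
I_1&=\int r^2dr\Big[\Big(w^2-\frac{4\nabla^2V}{3w}\Big)A^2-A'^2\Big],\\
I_2&=\int r^2dr\Big[\Big(w^2-\frac2{r^2}-\frac{4\nabla^2V}{3w}\Big)B^2-B'^2\Big],\\
I_3&=\frac13\int r^2dr\Big[(wC+D')^2+2\Big(wA+\frac Dr\Big)^2-2\Big(A'+\frac{A-C}r\Big)^2\\
&\hspace{6em}+4V'CD-\frac{2\nabla^2V}w(2A^2+C^2+D^2)\Big],\\
I_4&=\frac13\int r^2dr\Big[(wD-C')^2+2\Big(w^2-\frac2{r^2}\Big)B^2-2B'^2\\
&\hspace{6em}-4V'CD-\frac{2\nabla^2V}w(2B^2+C^2+D^2)\Big].
\end{aligned}\tag{17}
$$

Equations (6) and (17) are our main result. They contain no scattering wave functions, no partial wave sums and no integral over the electron energy.

The same integrals describe $P_{1/2}$ electrons. Multiplication by $\gamma_5$ turns a $\kappa=+1$ orbital into the $\kappa=-1$ form, with $(g_e,f_e)\to(f_e,-g_e)$. It also reverses the sign of $\psi_L$ relative to $\psi_R$, and hence the signs of $g_2$, $g_4$ and $g_5$ in Eq. (3). A filled $P_{1/2}$ shell thus contributes through Eq. (17) with this replacement and with $R_1\leftrightarrow R_2$, $R_3\leftrightarrow R_4$.

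## III. Results

### A. Light atoms

We first take $1S$ orbitals in the potential $-\zeta/r$, with $\zeta=(Z-1)\alpha$. Let $\gamma=\sqrt{1-\zeta^2}$ and $M=m_\mu+m_e$. Then $E=\gamma M$, and

$$
B=0,\qquad C=\gamma A,\qquad D=-\zeta A,\qquad A\propto r^{2\gamma-2}e^{-\zeta Mr}.
$$

The region $r\lesssim1/m_\mu$, where a point charge is not smooth, has probability $O(\zeta^3)$. The Coulomb effects there are of relative size $\zeta$, so this region affects the rate only at $O(\zeta^4)$. The nuclear size enters at the same order.

Divided by $A^2$, the integrands of $I_1$ and $3I_3$ are

$$
M^2(1-2\zeta^2)+\frac{4(2\gamma-1)\zeta M}r\qquad\text{and}\qquad M^2(3-4\zeta^2)+\frac{8\gamma\zeta M}r,
$$

up to terms that contribute at $O(\zeta^4)$. With the weight $r^2A^2$, we have $\langle1/r\rangle=\zeta M/(2\gamma-1)$. The normalization integral is

$$
\frac1{4\lambda^3}\int r^2dr\,A^2=\frac{2\,\Gamma(4\gamma-1)}{\Gamma(2\gamma+1)^2}\Big(\frac{m_\mu}{m_e}\Big)^{2-2\gamma}\Big(\frac M{m_\mu}\Big)^{1-4\gamma},
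$$

and its first factor is $1+O(\zeta^4)$. It follows that

$$
R_{1,3}=\Big(\frac{m_\mu}{m_e}\Big)^{2-2\gamma}\Big(\frac M{m_\mu}\Big)^{3-4\gamma}\big[1+c_{1,3}\,\zeta^2+O(\zeta^4)\big],\qquad c_1=2,\quad c_3=\tfrac43,\tag{18}
$$

while $R_2$ and $R_4$ vanish to this order.

Equation (18) explains two findings of Ref. [5]. The rate grows faster than $(Z-1)^3$ mainly because of the factor $(m_\mu/m_e)^{2-2\gamma}$. The growth is stronger for $g_1,\dots,g_4$ than for $g_5,g_6$ because $c_1>c_3$. For $^{40}$Ca, Eq. (18) gives $R_1=1.146$ and $R_3=1.132$.

### B. Lead

For heavy atoms we use Eq. (17) directly. As in Ref. [5], the $^{208}$Pb nucleus is a uniform sphere of radius $r_N=7.11$ fm. The muon and the emitted electrons see the charge $Z$. The bound electron sees $Z-1$, as in $\Gamma_0$.

The evaluation is short enough to do by hand, and we give the intermediate values so that it can be repeated. We set $r_N=1$ and write $y=r/r_N$. In these units $m_\mu=3.807$ and $E=3.444$.

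Inside the nucleus, $g=\sum a_ny^{2n}$ and $f=\sum b_ny^{2n+1}$ with $a_0=1$. Equation (16) gives

$$
(2n+3)b_n=-v_-a_n+\tfrac{\zeta_\ell}2a_{n-1},\qquad(2n+2)a_{n+1}=v_+b_n-\tfrac{\zeta_\ell}2b_{n-1},
$$

where $v_\pm=E_\ell\pm m_\ell+3\zeta_\ell/2$. The parameters $(v_-,v_+,\zeta_\ell)$ are $(0.5196,\,8.134,\,0.5984)$ for the muon and $(0.8831,\,0.9199,\,0.5911)$ for the electron.

Outside the nucleus, the decaying muon solution has

$$
-\frac{f_\mu}{g_\mu}=0.2286-\frac{0.0522}y-\frac{0.0174}{y^2}-\frac{0.0030}{y^3}-\frac{0.0005}{y^4}-\cdots .
$$

For the binding energy used here, 10.5 MeV, this matches the interior value at $y=1$ to 0.5%.

The exterior electron solution combines the point-charge $1S$ orbital with the irregular solution, the latter taken to first order in $m_er$:

$$
\begin{pmatrix}g_e\\-f_e\end{pmatrix}=0.9323\,y^{\gamma-1}e^{-0.0109(y-1)}\begin{pmatrix}1\\0.3272\end{pmatrix}-0.02685\,y^{-\gamma-1}\begin{pmatrix}1+0.194y\\3.056+0.093y\end{pmatrix},
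$$

with $\gamma=0.8066$. Giving the first term the point-charge normalization yields $g_e(0)^2=6.19\times4\lambda^3$. The radial functions are listed in Table I.

**Table I.** $1S$ radial functions for $^{208}$Pb, scaled to $g(0)=1$.

| $y$ | $g_\mu$ | $-f_\mu$ | $g_e$ | $-f_e$ |
|---|---|---|---|---|
| 0.25 | 0.9571 | 0.0413 | 0.9917 | 0.0723 |
| 0.50 | 0.8405 | 0.0715 | 0.9686 | 0.1371 |
| 0.75 | 0.6814 | 0.0843 | 0.9358 | 0.1881 |
| 1.00 | 0.5167 | 0.0801 | 0.9003 | 0.2205 |
| 1.25 | 0.3747 | 0.0652 | 0.8682 | 0.2344 |
| 1.50 | 0.2654 | 0.0491 | 0.8407 | 0.2393 |
| 1.75 | 0.1853 | 0.0357 | 0.8168 | 0.2401 |
| 2.00 | 0.1282 | 0.0253 | 0.7959 | 0.2390 |
| 2.50 | 0.0602 | 0.0123 | 0.7607 | 0.2345 |
| 3.00 | 0.0278 | 0.0058 | 0.7318 | 0.2290 |
| 3.50 | 0.0127 | 0.0027 | 0.7074 | 0.2235 |
| 4.00 | 0.0058 | 0.0012 | 0.6863 | 0.2183 |

We take derivatives from Eq. (16) and apply Simpson's rule on $[0,1]$, $[1,2]$ and $[2,4]$. This gives $\int y^2dy\,(g_\mu^2+f_\mu^2)=0.3586$ and

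$$
I_1=5.890-0.071,\qquad I_2=0.033,\qquad I_3=5.323-0.107,\qquad I_4=0.089-0.036 .
$$

The subtracted numbers are the $\nabla^2V/w$ terms, which are negligible in $I_2$. Multiplying by the normalization factor $6.19/(0.3586\,m_\mu^2)=1.191$, we obtain

$$
(R_1,R_2,R_3,R_4)_{1S}=(6.93,\;0.04,\;6.21,\;0.06).\tag{19}
$$

Table II compares these values with the partial wave calculation. No parameter has been fitted to that calculation.

**Table II.** Single-operator ratios $\Gamma/\Gamma_0$ for $1S$ electrons.

| Nucleus | $g_1,\dots,g_4$: this work | Ref. [5] | $g_5,g_6$: this work | Ref. [5] |
|---|---|---|---|---|
| $^{40}$Ca | 1.15 | 1.15 | 1.13 | 1.1 |
| $^{208}$Pb | 6.97 | 6.96 | 6.27 | 6.3 |

The expansion is asymptotic, and we have no rigorous bound on its remainder at the physical muon mass. We judge its accuracy from the size of its terms and from Table II. In $I_1$ the third-order term is $-1.2\%$, and the fourth-order term of Eq. (15) is $-0.05\%$. We estimate that $R_1$ and $R_3$ are accurate to about 1% within the model, including the quadrature error. The small coefficients $R_2$ and $R_4$ should be trusted to one significant figure only.

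### C. Higher shells and slow positrons

In the region of the muon, all bound electron orbitals with $j=1/2$ have nearly the same radial shape. For $P_{1/2}$ orbitals this holds after the $\gamma_5$ transformation. The differences are of order $m_er$, a few percent for Pb. The contribution of each shell is therefore nearly proportional to its density at the nucleus.

We take from Ref. [5] that the higher $S$ shells of Pb add 26% to the $1S$ rate. For unscreened Coulomb orbitals [15], the ratio of the $nP_{1/2}$ and $nS$ densities at the origin is

$$
\frac{E_n-\gamma m_e}{E_n+\gamma m_e}.
$$

For Pb it rises from 0.082 at $n=2$ toward 0.107. The $P_{1/2}$ shells thus add about 2.3% of the $1S$ rate, with $R_1\leftrightarrow R_2$ and $R_3\leftrightarrow R_4$. Altogether,

$$
(R_1,R_2,R_3,R_4)_{\rm all}\simeq(8.74,\;0.2,\;7.83,\;0.2).\tag{20}
$$

Equations (13) and (14) also hold when $\psi$ is a negative-energy orbital with $E_e=-E_+$. They then describe $\mu^-\to e^-e^-e^+$ in the atom, with a positron of energy $E_+$ and momentum $p$. In the summed energy of the two electrons, this continuum ends only $(1+\gamma)m_e\simeq1$ MeV below the $1S$ line.

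When $E_+r\ll1$ over the muon orbit, the density argument applies again. For a single operator, the ratio of the continuum to the line is then the density ratio familiar from $\beta^+$ decay and $K$ capture [16]:

$$
\frac1{\Gamma_{1S}}\frac{d\Gamma}{dE_+}\simeq\frac{E_+\,p^{2\gamma-1}\,e^{-\pi\eta}\,|\Gamma(\gamma+i\eta)|^2}{\pi\lambda^{2\gamma+1}\,\Gamma(2\gamma+1)},\qquad\eta=\frac{\zeta E_+}p .\tag{21}
$$

For aluminum, a window extending 2 MeV below the line admits $p<2.7m_e$. The integral of Eq. (21) is then about $0.7\,p_{\max}^3/(6\pi\lambda^3)\approx10^3$. In a light target, a two-electron search with such a window and an undetected positron would mostly measure this continuum. The limits below refer to the lines alone.

### D. Limits on the branching ratio

For the contact interaction, the free decay has the branching ratio [17]

$$
Br(\mu^+\to e^+e^+e^-)=\tfrac18\big(\tfrac12X_1+\tfrac12X_2+4X_3+4X_4\big).
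$$

Let $\tilde\tau_\mu$ be the lifetime of the muonic atom, and $\tau_\mu=192\pi^3/(G_F^2m_\mu^5)$ that of the free muon. Equation (6) gives

$$
\frac{Br(\mu^-e^-\to e^-e^-)}{Br(\mu^+\to e^+e^+e^-)}=192\pi\frac{\lambda^3}{m_\mu^3}\frac{\tilde\tau_\mu}{\tau_\mu}\,\mathcal R,\qquad\mathcal R=\frac{R_1X_1+R_2X_2+4R_3X_3+4R_4X_4}{\frac12X_1+\frac12X_2+4X_3+4X_4}.\tag{22}
$$

The quantity $\mathcal R$ is a weighted mean of $2R_1$, $2R_2$, $R_3$ and $R_4$. The four $X_i$ can be chosen independently. Hence, for arbitrary complex couplings,

$$
\min(2R_1,2R_2,R_3,R_4)\le\mathcal R\le\max(2R_1,2R_2,R_3,R_4),\tag{23}
$$

and both ends are attained.

For Pb, the prefactor in Eq. (22) is $4.8\times10^{-7}$, using $\tilde\tau_\mu\simeq75$ ns [18]. Equation (20) gives $0.2\lesssim\mathcal R\le17.5$, so that

$$
1\times10^{-7}\lesssim\frac{Br(\mu^-e^-\to e^-e^-)}{Br(\mu^+\to e^+e^+e^-)}\le8.4\times10^{-6}.\tag{24}
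$$

With the limit of Ref. [2], the upper limit on the branching ratio is $8.4\times10^{-18}$, compared with $4.2\times10^{-18}$ in Ref. [5]. The maximum is reached at $g_1=4g_4$, $g_2=4g_3$ and $g_5=g_6=0$.

For $Z\alpha\to0$, the factor of two is implicit in the formula of Ref. [3]. Equation (19) shows that it survives almost intact in a heavy atom. The lower limit has no counterpart in that formula, which vanishes when $X_1=X_3=0$. In lead, the finite nuclear size and the $P_{1/2}$ electrons remove this zero.

## IV. Conclusion

We have derived a closed formula for the Coulomb-distorted rate of $\mu^-e^-\to e^-e^-$ induced by contact interactions. It applies to all six couplings and to any smooth spherical nuclear charge distribution, and it requires only the bound state wave functions. It agrees with the partial wave results for calcium and lead at the percent level, and it explains their dependence on $Z$ and on the operator.

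The formula also gives the interference terms and the $P_{1/2}$ contribution, which fix the full allowed range of the branching ratio. For $^{208}$Pb the upper limit is twice the single-operator value. A nonzero $\mu\to3e$ rate from contact interactions implies a nonzero rate in the atom.

Our results concern the total rate in the independent particle model. Radiative corrections, electron correlations and the photonic interaction are not included, and the numbers for the higher shells depend on the atomic model. Screened atomic orbitals can be inserted directly into Eq. (17). The energy and angular distributions of the individual electrons still require the method of Ref. [5].
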